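\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hl}{\{H_\lambda\}_{\lambda\in\Lambda}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Normal automorphisms: a short proof]{A short proof of the Minasyan--Osin theorem on normal automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism is called normal if it maps each normal subgroup onto itself. Minasyan and Osin proved that a normal automorphism of a non-elementary relatively hyperbolic group is inner up to an error which lies in the maximal finite normal subgroup and vanishes on the centralizer of that subgroup. We give a short proof of this theorem, including its version for subgroups. The proof tests the automorphism on products of conjugates of powers of a single element.
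\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism $\alpha$ of a group $G$ is called {\it normal} if it maps each normal subgroup of $G$ onto itself. Such automorphisms form a group $Aut_n(G)$, which contains $Inn(G)$. The two groups coincide for non-abelian free groups by a theorem of Lubotzky \cite{Lub}, and for non-trivial free products by a theorem of Neshchadim \cite{Nesh}.

Minasyan and Osin extended these results to relatively hyperbolic groups, and the purpose of this paper is to give a simpler proof of their theorem. We work in the same generality. Peripheral subgroups are required to be proper, but there may be infinitely many of them, and no group is assumed to be finitely generated. A group is {\it elementary} if it is virtually cyclic. We write $E(G)$ for the maximal finite normal subgroup of $G$ and $C(G)$ for its centralizer.

\begin{thm}[{\cite[Theorem 1.1]{MO}}]\label{main}
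Let $\alpha$ be a normal automorphism of a non-elementary relatively hyperbolic group $G$. Then there are $w\in G$ and a map $\e\colon G\to E(G)$ with $\e(C(G))=\{1\}$ such that $\alpha(g)=wg\e(g)w^{-1}$ for all $g\in G$.
\end{thm}

In particular, $Aut_n(G)=Inn(G)$ if $E(G)$ is trivial. It takes no extra effort to prove the more general statement about subgroups of $G$ obtained in \cite{MO}, and we do so (see Theorem \ref{subgr}).

The proof in \cite{MO} has two parts. A brief application of Dehn filling shows that $\alpha(g)$ is commensurable with $g$ for every loxodromic $g$. The long part \cite[Sections 3--5]{MO} describes the automorphisms with this property. It starts from the existence of {\it special} elements \cite{AMO}, shows that they generate $C(G)$, and determines the image of each of them through a succession of auxiliary non-commensurable elements. Antol\'in, Minasyan and Sisto \cite{AMS} extended this approach to acylindrically hyperbolic groups, and the recent paper \cite{MSV} builds on their result.

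We replace the long part by the following argument. Fix one loxodromic element, let $A$ be the maximal elementary subgroup containing it, and let $\gen b$ be an infinite cyclic normal subgroup of $A$. Given distinct cosets $x_1A,\dots,x_kA$, where $k\ge3$, and a large $n$, consider
\[
u=(x_1b^{n}x_1^{-1})(x_2b^{2n}x_2^{-1})\cdots(x_kb^{kn}x_k^{-1}).
\]
Up to an inner automorphism, $\alpha$ preserves $A$, so it permutes the left cosets of $A$. For a suitable $b$, the element $\alpha(u)$ is then a product of the same shape. Since $u$ and $\alpha(u)$ are commensurable, their factors have to match, and the exponents $n,2n,\dots,kn$ allow only one matching. Hence $\alpha$ agrees with a left translation on every finite set of cosets. Two distinct cosets have finite common stabilizer, so one translation works for all cosets. This is precisely the formula $\alpha(g)=wg\e(g)w^{-1}$. The same matching statement, applied to $uc$ and combined with Dehn filling, gives $\e(c)=1$ for $c\in C(G)$.

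Thus we need no preliminary theory of special elements and no families of non-commensurable elements. The only results used without proof are Lemmas \ref{maln}--\ref{Eg} and Theorem \ref{fill}. These are general facts about relatively hyperbolic groups, due to Osin, and the proof in \cite{MO} also rests on all four of them.

Several ideas are borrowed. Both applications of Dehn filling in Section \ref{sec:normal} follow \cite[Section 6]{MO}. Lemma \ref{lines} is a variant, for periodic paths, of Minasyan's lemmas on connected components \cite[Lemmas 6.3, 6.5]{Min}; periodicity allows a short direct proof. The closest predecessors of Proposition \ref{test} are \cite[Lemmas 4.4, 4.5]{MO}. There, too, three factors exclude a reversal of orientation, but the factors are told apart by their commensurability classes rather than by their exponents. Words that detect simultaneous conjugacy of tuples were constructed by Ivanov \cite{Iv} and Lee \cite{Lee} in free groups, and by Bogopolski \cite{Bog} for tuples of non-commensurable special elements of acylindrically hyperbolic groups. See also the work of Bogopolski and Ventura \cite{BV}.

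\section{Preliminaries}

\noindent{\bf Notation.} The normal closure in $G$ of a subset $S$ is denoted by $\ncl S$. We write $N_G(\cdot)$ for normalizers and $C_G(\cdot)$ for centralizers. Elements $g,h\in G$ are {\it commensurable} if $tg^\mu t^{-1}=h^\nu$ for some $t\in G$ and non-zero integers $\mu,\nu$. A path $p$ starts at $p_-$ and ends at $p_+$. All cosets are left cosets.

\medskip
\noindent{\bf Relatively hyperbolic groups.} We use the definition from \cite{RHG}, as does \cite{MO}. Thus $G$ is {\it hyperbolic relative to} a collection of proper subgroups $\Hl$, called {\it peripheral}, if it has a finite presentation relative to $\Hl$ with linear relative Dehn function. This is assumed for the rest of the section.

\begin{lem}[{\cite[Theorem 1.4]{RHG}}]\label{maln}
If $A$ is a peripheral subgroup and $g\in G\setminus A$, then $A\cap gAg^{-1}$ is finite. Equivalently, only finitely many elements of $G$ fix two given distinct cosets of $A$.
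\end{lem}

\noindent{\bf Isolated edges.} A {\it relative generating set} is a symmetric set $X\subseteq G$ which generates $G$ together with the peripheral subgroups. Let $\Gamma_X$ be the Cayley graph of $G$ with respect to the alphabet $X\sqcup\bigsqcup_\lambda(H_\lambda\setminus\{1\})$. For a peripheral subgroup $A$, an {\it $A$-edge} is an edge whose label belongs to the part $A\setminus\{1\}$ of this alphabet. Its endpoints lie in one coset of $A$. An $A$-edge of a cycle is {\it isolated} if no other $A$-edge of the cycle lies in the same coset.

For $\Omega\subseteq G$, let $|g|_\Omega$ be the word length of $g$ with respect to $\Omega^{\pm1}$, where $|g|_\Omega=\infty$ if $g\notin\gen\Omega$. An isolated edge is an isolated component in the sense of \cite{RHG}. So we have the following standard consequence of the linear isoperimetric inequality.

\begin{lem}[{\cite[Lemma 2.27]{RHG}, \cite[Lemma 2.7]{CEP}}]\label{omega}
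For every finite relative generating set $X$ there are a finite set $\Omega\subseteq G$ and a constant $D>0$ with the following property. If $h_1,\dots,h_m$ are the labels of distinct isolated $A$-edges of a cycle of length $L$ in $\Gamma_X$, then $\sum_{i=1}^m|h_i|_\Omega\le DL$.
\end{lem}

\noindent{\bf Loxodromic elements.} An element is {\it loxodromic} if it has infinite order and is not conjugate into a peripheral subgroup. An element that is loxodromic for some peripheral collection is also loxodromic for any smaller one.

\begin{lem}[{\cite[Theorem 4.3, Corollaries 1.7 and 4.5]{ESBG}}]\label{Eg}
If $G$ is infinite, then it contains a loxodromic element. For every loxodromic $g\in G$, the subgroup
\[
E_G(g)=\{t\in G\mid tg^mt^{-1}=g^{\pm m}\text{ for some }m\ge1\}
\]
contains $\gen g$ with finite index. If $G$ is non-elementary, then it is hyperbolic relative to $\Hl\cup\{E_G(g)\}$.
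\end{lem}

\section{Periodic lines and products of conjugates}\label{sec:lines}

In this section $G$ is a relatively hyperbolic group, $A$ is one of its peripheral subgroups, and $\gen r$ is an infinite cyclic normal subgroup of $A$. Our goal is the following statement.

\begin{prop}\label{test}
Let $k\ge3$, let $b,b'\in\gen r\setminus\{1\}$, and let $x_1,\dots,x_k,c$ and $y_1,\dots,y_k,d$ be elements of $G$. Suppose that consecutive terms are distinct in each of the sequences
\[
x_1A,\dots,x_kA,\ cx_1A\qquad\text{and}\qquad y_1A,\dots,y_kA,\ dy_1A.
\]
Then for all sufficiently large $n$ the elements
\begin{align*}
u&=(x_1b^{n}x_1^{-1})(x_2b^{2n}x_2^{-1})\cdots(x_kb^{kn}x_k^{-1})\,c,\\
v&=(y_1b'^{\,n}y_1^{-1})(y_2b'^{\,2n}y_2^{-1})\cdots(y_kb'^{\,kn}y_k^{-1})\,d
\end{align*}
are loxodromic and have the following property. If $tu^\mu t^{-1}=v^\nu$, where $t\in G$ and $\mu,\nu\in\Z\setminus\{0\}$, then there is $w\in\gen v\,t$ such that $wx_iA=y_iA$ for $i=1,\dots,k$.
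\end{prop}

We will prove this by comparing the axes of $u$ and $v$. Fix a finite relative generating set $X$, and let $\Omega$ and $D$ be given by Lemma \ref{omega}. Since $\Omega$ is finite and $r$ has infinite order, every sufficiently large $n$ satisfies
\begin{equation}\label{large}
|h|_\Omega>8D\quad\text{for all }h\in\gen{r^n}\setminus\{1\}.
\end{equation}
Fix such an $n$, and call an $A$-edge {\it long} if its label lies in $\gen{r^n}$. Lemma \ref{omega} gives:
\begin{equation}\label{count}
\text{a cycle of length $L>0$ has fewer than $L/8$ isolated long edges.}
\end{equation}

\begin{defn}
A {\it line} is a bi-infinite path $P=\cdots p_0q_0p_1q_1\cdots$ in $\Gamma_X$, where each $p_j$ is a long edge and each $q_j$ is an edge labelled by a letter of $X$ that represents an element outside $A$. We denote by $e_j$ the label of $p_j$ and by $V_j$ the coset of $A$ containing $p_j$, so that $V_j\ne V_{j+1}$. We also put
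\[
\rho_j=(p_j)_+(p_j)_-^{-1}=(p_j)_-\,e_j\,(p_j)_-^{-1}.
\]
An element $g\in G$ {\it shifts} $P$ if there is $l\ge1$ such that $gp_j=p_{j+l}$ for all $j$. For a second line $P'$ we use the same notation with primes.
\end{defn}

Translates of lines, and lines traversed backwards, are again lines.

\begin{lem}\label{lines}
Suppose that $g\in G$ shifts two lines $P$ and $P'$, which may coincide. Then $g$ is loxodromic, and there is $\sigma\in\Z$ such that for all $j\in\Z$,
\[
V_j=V'_{j+\sigma},\qquad \rho_j=\rho'_{j+\sigma},\qquad e_j=(e'_{j+\sigma})^{\pm1}.
\]
\end{lem}

\begin{proof}
Let $gp_j=p_{j+l}$ and $gp'_j=p'_{j+l'}$, where $l,l'\ge1$.

\smallskip
{\it Step 1. The cosets of a line are pairwise distinct.} Otherwise choose $i$ and $m\ge1$ with $V_i=V_{i+m}$ and with $m$ as small as possible. Then $m\ge2$. Close up the subpath from $(p_i)_+$ to $(p_{i+m})_-$ by at most one $A$-edge. The resulting cycle has length at most $2m$, and by minimality its long edges $p_{i+1},\dots,p_{i+m-1}$ are isolated. So \eqref{count} gives $m-1<m/4$, which is false.

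\smallskip
{\it Step 2. The element $g$ is loxodromic, and $P$, $P'$ share a coset.} By Step 1, $g$ has infinite order. Put $o=(p_0)_-$, and for $m\ge1$ let $P_m$ be the subpath of $P$ from $o$ to $g^mo$. Half of its $2ml$ edges are long, and these lie in distinct cosets. Define $o'$ and $P'_m$ in the same way.

If $g$ is conjugate into a peripheral subgroup, then the distance from $o$ to $g^mo$ is bounded independently of $m$. So $P_m$ can be completed to a cycle by adding a bounded number of edges. If $P$ and $P'$ share no coset, then all long edges of $P_m$ and $P'_m$ lie in distinct cosets. These two paths can also be completed to a cycle by adding a bounded number of edges: use a fixed path from $o$ to $o'$ and its translate by $g^m$.

In either case, each added edge prevents at most one of the original long edges from being isolated. The proportion of isolated long edges in the cycle therefore tends to $1/2$ as $m\to\infty$, contrary to \eqref{count}.

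\smallskip
{\it Step 3. The two sequences of cosets coincide.} Shift the numbering of $P'$ so that $V_h=V'_h$ for some $h$. We will show that the lemma then holds with $\sigma=0$. Applying $g$ gives $V_{h+l}=V'_{h+l'}$. Hence there is a least $i\ge1$ such that $V_{h+i}=V'_{h+j}$ for some $j\ge1$. Join the subpath of $P$ from $(p_h)_+$ to $(p_{h+i})_-$ to the subpath of $P'$ from $(p'_h)_+$ to $(p'_{h+j})_-$, using at most one $A$-edge at each end. We obtain a cycle $O_h$ of length at most $2(i+j)$. By Step 1 and the choice of $i$, the cosets
\[
V_h,\ V_{h+1},\dots,V_{h+i},\ V'_{h+1},\dots,V'_{h+j-1}
\]
are pairwise distinct, so all $A$-edges of $O_h$ are isolated. At least $i+j-2$ of them are long. By \eqref{count} we have $i+j-2<(i+j)/4$, and hence $i=j=1$.

Thus $V_h=V'_h$ implies $V_{h+1}=V'_{h+1}$. By induction the two sequences agree from $h$ onwards. In particular $V'_{h+l}=V_{h+l}=V'_{h+l'}$, so $l=l'$. Applying negative powers of $g$, we get $V_j=V'_j$ for all $j\in\Z$.

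\smallskip
{\it Step 4. The labels match.} For every $j$ we now have a cycle $O_j$ of length at most $4$, all of whose $A$-edges are isolated. Consider the elements
\[
f=(p_j)_-^{-1}(p'_j)_-\qquad\text{and}\qquad f'=(p_j)_+^{-1}(p'_j)_+=e_j^{-1}fe'_j
\]
of $A$. Lemma \ref{omega}, applied to $O_{j-1}$ and $O_j$, gives $|f|_\Omega\le 4D$ and $|f'|_\Omega\le4D$. Since $\gen{r^n}$ is normal in $A$, it contains $f^{-1}f'=(f^{-1}e_j^{-1}f)e'_j$. By \eqref{large}, this element is trivial. Thus $e'_j=f^{-1}e_jf$, which yields both $e'_j=e_j^{\pm1}$ and $\rho'_j=\rho_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Put $x_{k+1}=cx_1$ and $y_{k+1}=dy_1$. The elements $x_i^{-1}x_{i+1}$ and $y_i^{-1}y_{i+1}$, $1\le i\le k$, lie outside $A$ and do not depend on $n$. Choose $X$ to contain them, and then take any $n$ satisfying \eqref{large}. The path which starts at $x_1$ and has label
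\[
b^n\,(x_1^{-1}x_2)\,b^{2n}\,(x_2^{-1}x_3)\cdots b^{kn}\,(x_k^{-1}x_{k+1})
\]
ends at $ux_1$. Call it $p_1q_1\cdots p_kq_k$. Its $\gen u$-translates form a line $P$ with $up_j=p_{j+k}$. If $u_i$ denotes the product of the first $i$ bracketed factors of $u$, with $u_0=1$, then $p_i$ goes from $u_{i-1}x_i$ to $u_ix_i$. Hence $\rho_i=u_iu_{i-1}^{-1}$ and $V_i=u_{i-1}x_iA$, so that
\begin{equation}\label{recover}
x_iA=(\rho_{i-1}\cdots\rho_1)^{-1}V_i\qquad(1\le i\le k).
\end{equation}
Construct a line $P'$ from $v$ in the same way. By Lemma \ref{lines}, $u$ and $v$ are loxodromic.

Suppose that $tu^\mu t^{-1}=v^\nu$. We may assume that $\nu>0$. Then $v^\nu$ shifts $P'$. It also shifts $tP$ if $\mu>0$, and the reverse of $tP$ if $\mu<0$. Apply Lemma \ref{lines} to the latter line and $P'$.

Give weight $|m|$ to a long edge labelled by $r^m$. By the lemma, the two lines carry the same sequence of weights, up to a shift by $\sigma$. Along $tP$, and also along $P'$, the weights are proportional to
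\[
\dots,1,2,\dots,k,1,2,\dots,k,\dots,
\]
and the smallest weight occurs exactly at the indices $j\equiv1\pmod k$. It is followed by a weight twice as large, whereas on the reverse of $tP$ it is followed by a weight $k$ times as large. As $k\ge3$, we conclude that $\mu>0$ and that $k$ divides $\sigma$.

Now the lemma says that $tV_j=V'_{j+\sigma}$ and $t\rho_jt^{-1}=\rho'_{j+\sigma}$. So $w=v^{-\sigma/k}t$ satisfies $wV_j=V'_j$ and $w\rho_jw^{-1}=\rho'_j$ for all $j$. By \eqref{recover} and its analogue for $P'$, we obtain $wx_iA=y_iA$ for $i=1,\dots,k$.
\end{proof}

\section{Commensurating automorphisms}\label{sec:comm}

From now on, $G$ is a relatively hyperbolic group and $H\le G$ is a non-elementary subgroup containing a loxodromic element $a$. For Theorem \ref{main} it is enough to take $H=G$.

Put $A=E_G(a)$. Since $\gen a$ has finite index in $A$, some non-trivial power $r$ of $a$ generates a normal subgroup of $A$. By Lemma \ref{Eg}, $A$ can be added to the peripheral collection, so Lemma \ref{maln} and Proposition \ref{test} apply to it. For all $b\in\gen r\setminus\{1\}$ and $x\in G$ we have
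\begin{equation}\label{member}
x\in A\iff xbx^{-1}=b^{\pm1}.
\end{equation}
Let $\cV=\{xA\mid x\in H\}$. This set is infinite, because the elementary subgroup $H\cap A$ has infinite index in $H$. Let
\[
K=\bigcap_{x\in H}xAx^{-1}
\]
be the pointwise stabilizer of $\cV$ in $G$. The next lemma identifies $K$ with the subgroup denoted by $E_G(H)$ in \cite{AMO,MO}.

\begin{lem}\label{K}
The group $K$ is the pointwise stabilizer of a finite subset of $\cV$. It is the largest finite subgroup of $G$ normalized by $H$.
\end{lem}

\begin{proof}
By Lemma \ref{maln}, some finite subset of $\cV$ has finite pointwise stabilizer. Choose one whose stabilizer has the least order. This stabilizer fixes all of $\cV$, so it equals $K$. Clearly $H$ normalizes $K$. If a finite subgroup $F\le G$ is normalized by $H$, then it is centralized by a non-trivial power of $a$, and so $F\le A$. Conjugating by the elements of $H$, we get $F\le K$.
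\end{proof}

We can now prove the description of commensurating automorphisms first obtained in \cite[Theorem 5.1]{MO}.

\begin{thm}\label{comm}
Let $\alpha\in Aut(H)$, and suppose that $\alpha(h)$ is commensurable with $h$ in $G$ for every loxodromic $h\in H$. Then there are $w\in N_G(HK)$ and a map $\e\colon H\to K$ such that $\alpha(h)=wh\e(h)w^{-1}$ for all $h\in H$. The restriction of $\e$ to $C_H(K)$ is a homomorphism.
\end{thm}

\begin{proof}
As $\alpha(a)$ is commensurable with $a$, we have $\alpha(b)=sb's^{-1}$ for some $s\in G$ and $b,b'\in\gen r\setminus\{1\}$. By \eqref{member}, an element $x\in H$ lies in $A$ if and only if $s^{-1}\alpha(x)s$ does. Hence the formula
\[
\theta(xA)=\alpha(x)sA\qquad(x\in H)
\]
defines an injective map $\theta\colon\cV\to G/A$.

Let $S=\{x_1A,\dots,x_kA\}$ be a set of $k\ge3$ distinct cosets with $x_i\in H$, and put
\[
W(S)=\{w\in G\mid wV=\theta(V)\text{ for all }V\in S\}.
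\]
Apply Proposition \ref{test} with $y_i=\alpha(x_i)s$ and $c=d=1$. Then $u$ is a loxodromic element of $H$ and $v=\alpha(u)$. By hypothesis $u$ and $v$ are commensurable, so the proposition shows that $W(S)$ is non-empty. By Lemma \ref{maln}, $W(S)$ is finite. Choose $S$ so that $|W(S)|$ is least. Then adding a coset to $S$ does not change $W(S)$, so any $w\in W(S)$ agrees with $\theta$ on all of $\cV$.

Fix such a $w$. For all $h,x\in H$ we have
\[
\alpha(h)\,wxA=\alpha(h)\alpha(x)sA=whxA.
\]
Thus $\e(h)=h^{-1}w^{-1}\alpha(h)w$ fixes $\cV$ pointwise, that is, $\e(h)\in K$. This is the required formula. Moreover, $\e(hh')=h'^{-1}\e(h)h'\e(h')$ for all $h,h'\in H$, so $\e$ is a homomorphism on $C_H(K)$.

Finally, $H=\alpha(H)$ is contained in $wHKw^{-1}$ and therefore normalizes $wKw^{-1}$. By Lemma \ref{K}, $wKw^{-1}=K$. Hence $wHKw^{-1}=\alpha(H)\,wKw^{-1}=HK$.
\end{proof}

\section{Dehn filling and normal automorphisms}\label{sec:normal}

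We need only the injectivity part of Osin's Dehn filling theorem, and only when a single peripheral subgroup is filled.

\begin{thm}[{\cite[Theorem 1.1]{CEP}}]\label{fill}
Let $G$ be hyperbolic relative to $\Hl$. There is a finite set $\mathcal F\subseteq G\setminus\{1\}$ such that, whenever $N\lhd H_\mu$ and $N\cap\mathcal F=\emptyset$, we have $\ncl N\cap H_\mu=N$ and $\ncl N\cap H_\lambda=\{1\}$ for all $\lambda\ne\mu$.
\end{thm}

If $g$ has infinite order, then $\gen{g^m}$ avoids $\mathcal F$ for all sufficiently large $m$. Note also that a normal automorphism $\alpha$ of $H$ preserves $\ncl h\cap H$ for each $h\in H$, and hence
\begin{equation}\label{ncl}
\alpha(h)\in\ncl h\quad\text{for all }h\in H.
\end{equation}
The next lemma and its proof are essentially \cite[Lemma 6.3]{MO}.

\begin{lem}\label{normcomm}
If $\alpha\in Aut_n(H)$ and $g\in H$ is loxodromic, then $\alpha(g)$ is commensurable with $g$ in $G$.
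\end{lem}

\begin{proof}
Add $E_G(g)$ to the original peripheral collection. If $\alpha(g)$ is loxodromic for the new collection, add $E_G(\alpha(g))$ as well. Since $\alpha(g)$ has infinite order, in both cases some conjugate $h$ of $\alpha(g)$ now lies in a peripheral subgroup. Choose $m\ge1$ such that $\gen{g^m}$ is normal in $E_G(g)$ and avoids the set $\mathcal F$ of this collection. By \eqref{ncl}, the non-trivial element $h^m$ lies in $\ncl{g^m}$. Theorem \ref{fill} then gives $h^m\in\gen{g^m}$.
\end{proof}

\begin{thm}[{\cite[Theorem 6.4]{MO}}]\label{subgr}
Let $H$ be a non-elementary subgroup of a relatively hyperbolic group $G$, and suppose that $H$ contains a loxodromic element. Let $K$ be the largest finite subgroup of $G$ normalized by $H$. Then for every $\alpha\in Aut_n(H)$ there are $w\in N_G(HK)$ and a map $\e\colon H\to K$, trivial on $C_H(K)$, such that $\alpha(h)=wh\e(h)w^{-1}$ for all $h\in H$.
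\end{thm}

\begin{proof}
We keep the notation of Section \ref{sec:comm}. Lemma \ref{normcomm} and Theorem \ref{comm} provide $w$ and $\e$. The subgroup $C=C_H(K)$ is normal and of finite index in $H$, and $\e$ is a homomorphism on $C$. Given $c\in C$, we must show that $\e(c)=1$.

By Lemma \ref{K}, there are $x_1,\dots,x_k\in H$ such that the cosets $x_iA$ are distinct and their pointwise stabilizer is $K$. Since $\cV$ is infinite, we can extend this list so that $k\ge3$ and $x_kA\ne cx_1A$. Take a non-trivial $b\in\gen r\cap C$ and a sufficiently large multiple $n$ of $|K|$, and put
\[
u=(x_1b^{n}x_1^{-1})(x_2b^{2n}x_2^{-1})\cdots(x_kb^{kn}x_k^{-1})\,c.
\]
Each bracket is an $n$th power of an element of $C$. Hence $u\in C$ and $\e(u)=\e(c)$.

Apply Proposition \ref{test} with $y_i=x_i$, $b'=b$ and $d=c$, so that $v=u$. It shows that $u$ is loxodromic and that $\gen u\,t$ meets $K$ for every $t\in E_G(u)$. As $K$ centralizes $u$, it follows that
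\[
E_G(u)=\gen u\times K.
\]
Add $E_G(u)$ to the peripheral collection, and take a sufficiently large $m\equiv1\pmod{|K|}$. By Theorem \ref{fill}, $\ncl{u^m}\cap E_G(u)=\gen{u^m}$, so $\ncl{u^m}\cap K=\{1\}$. On the other hand, \eqref{ncl} shows that $\ncl{u^m}$ contains
\[
u^{-m}w^{-1}\alpha(u^m)w=\e(u^m)=\e(c)^m=\e(c).
\]
Therefore $\e(c)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{Eg}, $G$ contains a loxodromic element. So Theorem \ref{subgr} applies to $H=G$, in which case $K=E(G)$ and $C_H(K)=C(G)$.
\end{proof}

\end{document}
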